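# R-estimators under measurement errors beyond local slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurečková, Koul, Navrátil and Picek found the limit law of R-estimators in a linear model with mismeasured regressors when the slope is of order $n^{-1/2}$. We obtain the limit law for every convergent sequence of slopes, including a fixed slope. The design may be random or nonrandom, and the scores may be discontinuous or unbounded, subject to a growth condition whose exponent cannot be increased. Under smoothness and moment conditions, the score-free local bias formula remains valid for slopes $o(n^{-1/4})$, and for slopes $o(n^{-1/6})$ with Wilcoxon scores. Both ranges are exact. At a fixed slope, we determine all limits of the estimator that are compatible with given covariance matrices of the regressors and the measurement errors.

*Keywords:* asymptotic bias; attenuation; Jaeckel dispersion; linear rank statistic; measurement error; R-estimator.

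## 1. Introduction

A regressor read from an instrument or a questionnaire usually differs from the quantity that drives the response. For least squares the effect is well understood. If the regressors and their measurement errors have covariance matrices $Q$ and $V$, the estimator of the slope $\beta$ converges to $(Q+V)^{-1}Q\beta$; see Fuller [7] and Carroll et al. [2]. When the responses have heavy tails, one prefers the R-estimators of Jurečková [14] and Jaeckel [13], and one needs to know what they estimate and how precisely.

Rank tests under measurement errors were studied in [16], R-estimation in [19], and the Theil–Sen estimator in [20]. Our starting point is the theorem of Jurečková, Koul, Navrátil and Picek [15]. For slopes $\beta_n=n^{-1/2}\theta$, it states that the R-estimator is asymptotically normal around $(Q+V)^{-1}Q\beta_n$, whatever the scores and the error distribution. The proof uses contiguity to a model in which residuals and observed regressors are independent, and this confines it to slopes of order $n^{-1/2}$.

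Outside that range, results are available for particular criteria. Angrist, Chernozhukov and Fernández-Val [1] treat misspecified quantile regression, which corresponds to a score function with one jump. Chesher [4] expands quantile regression functions for small measurement error variance. Lv and Li [17] prove normality around a pseudo-true value for a weighted Wilcoxon loss with bounded regressors. Zhou and Yuan [22] study minimizers of a spectral risk, a criterion of Jaeckel's type, with quantile levels bounded away from 0 and 1. Tu, Wu, Zhang and Zhou [21] allow general bounded scores, but their errors are independent of the regressors, which fails here when $\beta\ne0$.

We prove asymptotic normality along any convergent sequence of slopes, for general monotone scores. With $r$ moments of the regressors, the score function may grow like $t^{-\kappa}$ at the ends of $(0,1)$ for any $\kappa<1/2-1/r$. An example shows that no larger exponent is admissible. We then find how far the formula of [15] extends, and the score-dependent term that appears when it fails. At a fixed slope $Q$ and $V$ say very little about the bias: with one regressor, every attenuation factor in $(0,1)$ occurs for every choice of the two variances.

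The proof replaces contiguity by a direct analysis of step scores. Writing a rank statistic as an integral of step-score statistics is a classical device; see Pyke and Shorack [18] and Gutenbrunner and Jurečková [9]. Our growth condition is of Chernoff–Savage type [3]. Limit theorems for a single rank statistic under fixed alternatives go back to [3, 5, 10], and related statistics of concomitants are treated in [8]. For the estimator we need a representation that also holds along moving parameters, with an explicit centering.

## 2. Model and results

We observe $(Y_{ni},w_{ni})$, where
$$Y_{ni}=\beta_0+x_{ni}^\top\beta+e_i,\qquad w_{ni}=x_{ni}+v_i\in\mathbb R^p,\qquad i=1,\dots,n. \tag{2.1}$$
An independent additive error in the response is absorbed into $e_i$. Let $R_i(b)$ be the rank of $Y_{ni}-w_{ni}^\top b$, and let $a_n(1)\le\dots\le a_n(n)$ be scores with mean $\bar a_n$. Put
$$\mathcal D_n(b)=\sum_{i=1}^n(Y_{ni}-w_{ni}^\top b)\{a_n(R_i(b))-\bar a_n\},\qquad S_n(b)=n^{-1/2}\sum_{i=1}^nw_{ni}\{a_n(R_i(b))-\bar a_n\}.$$
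The dispersion $\mathcal D_n$ is nonnegative, convex and piecewise linear, with subgradient $-n^{1/2}S_n$ [13]. The R-estimator $\hat\beta_n$ is any measurable minimizer of $\mathcal D_n$.

Fix $r\in[2,\infty)$, and write
$$\alpha=\tfrac12-\tfrac1r,\qquad \sigma(t)=\min(t,1-t).$$
We use the following conditions.

**(A.1)** The function $\varphi:(0,1)\to\mathbb R$ is nondecreasing and nonconstant, with $\int_0^1\varphi=0$. Near 0 and 1 it is locally absolutely continuous and satisfies $\varphi'(t)\le C\sigma(t)^{-1-\kappa}$ for some $\kappa<\alpha$. The scores are $a_n(i)=\varphi(i/(n+1))$ or $a_n(i)=E\varphi(U_{n:i})$, where $U_{n:i}$ are uniform order statistics.

**(F.1)** The $e_i$ are i.i.d. copies of $e$, with distribution function $F$ and a continuous positive density $f\le C\sigma(F)^\alpha$.

**(V.1)** The $v_i$ are i.i.d. copies of $v$, independent of the $e_i$. Moreover $E|v|^r<\infty$, and $V=\operatorname{Cov}v$ is positive definite.

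In the two design conditions, $x$ is a random vector with $E|x|^r<\infty$ and positive definite covariance matrix $Q$.

**(X.1)** The $x_{ni}$ are nonrandom, their empirical distribution converges weakly to the law of $x$, and $n^{-1}\sum_i|x_{ni}|^r\to E|x|^r$.

**(X.2)** The $x_{ni}$ are i.i.d. copies of $x$, independent of all the errors.

Condition (A.1) makes $\varphi$ square integrable. Wilcoxon and median scores satisfy it with $r=2$. Van der Waerden and Savage scores satisfy it with any $r>2$. No moment of $e$ is required.

Take $x,v,e$ independent and put $w=x+v$. For $b,\beta\in\mathbb R^p$ define
$$\delta=x^\top\beta-w^\top b,\qquad G(z)=EF(z-\delta),\qquad q_t=G^{-1}(t),\qquad U=G(e+\delta).$$
The variable $U$ is uniform on $(0,1)$. Let
$$\lambda(b,\beta)=E[w\varphi(U)],\qquad \mu(t)=E[w\mid U=t]=\frac{E[wf(q_t-\delta)]}{Ef(q_t-\delta)},$$
$$H=\int_0^1E\big[(w-\mu(t))(w-\mu(t))^\top f(q_t-\delta)\big]\,d\varphi(t),\qquad \xi=\int_0^1(w-\mu(t))(t-1\{U\le t\})\,d\varphi(t).$$
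Under (X.1), a subscript $n$, as in $E_n,Q_n,G_n,\lambda_n,H_n$, means that the law of $x$ is replaced by the empirical distribution of the design. Under (X.2) the subscript has no effect.

**Theorem 2.1.** *Assume (A.1), (F.1), (V.1), and either (X.1) or (X.2). For every $\beta$, the maps $\lambda(\cdot,\beta)$ and $\lambda_n(\cdot,\beta)$ have unique zeros $b^*(\beta)$ and $b_n^*(\beta)$. If the true slope is $\beta_n$ and $\beta_n\to\beta\in\mathbb R^p$, then $b_n^*(\beta_n)\to b^*(\beta)$ and*
$$n^{1/2}\big(\hat\beta_n-b_n^*(\beta_n)\big)\xrightarrow{\mathcal D}\mathcal N_p(0,H^{-1}\Gamma H^{-1}). \tag{2.2}$$
*Here $H$ and $\xi$ are evaluated at $(b^*(\beta),\beta)$, with $\Gamma=E\operatorname{Cov}(\xi\mid x)$ under (X.1) and $\Gamma=\operatorname{Cov}\xi$ under (X.2).*

We next describe the centering for small slopes. Put
$$K=(Q+V)^{-1}Q,\quad K_n=(Q_n+V)^{-1}Q_n,\quad \gamma_j=\int_0^1f^{(j)}(F^{-1}(t))\,d\varphi(t),\quad A^2=\gamma_0^{-2}\int_0^1\varphi^2 .$$
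For a fixed $\theta\ne0$ let
$$d=(x-Ex)^\top\theta-(w-Ew)^\top K\theta,\qquad B_k=\frac{(-1)^{k+1}}{k!}\,\frac{\gamma_{k-1}}{\gamma_0}\,(Q+V)^{-1}E[(w-Ew)d^k].$$
Then $B_1=0$. For $k=2,3$ we need one more condition.

**(B.$k$)** We have $r\ge k+1$ and $\kappa<1-(k+1)/r$. For $1\le j<k$, the derivative $f^{(j)}$ exists, is continuous, and satisfies $|f^{(j)}|\le C\sigma(F)^{1/2}$.

**Theorem 2.2.** *Under the conditions of Theorem 2.1, let $\beta_n=\tau_n\theta$ with $0<\tau_n\to0$. Then*
$$b_n^*(\beta_n)=K_n\beta_n+\tau_n^kB_k+o(\tau_n^k)$$
*in each of the following cases:*

1. *$k=1$;*
2. *$k=2$ and (B.2) holds;*
3. *$k=3$, (B.3) holds, and either $\gamma_1=0$ or all third central moments of $x$ and $v$ vanish under every $E_n$.*

**Corollary 2.1.** *In each case of Theorem 2.2, if $n^{1/2}\tau_n^k\to c\in[0,\infty)$, then*
$$n^{1/2}(\hat\beta_n-K_n\beta_n)\xrightarrow{\mathcal D}\mathcal N_p\big(cB_k,\ A^2(Q+V)^{-1}\big). \tag{2.3}$$
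*If $B_k\ne0$, the left side converges to $\mathcal N_p(0,A^2(Q+V)^{-1})$ if and only if $\tau_n=o(n^{-1/(2k)})$.*

The choice $k=1$, $\tau_n=n^{-1/2}$ gives the conclusion of Theorem 2.1 of [15]. The cases $k=2$ and $k=3$ extend it to slopes $o(n^{-1/4})$ and $o(n^{-1/6})$. At these boundaries the bias depends on both $\varphi$ and $f$:

- For median scores, $\gamma_1/\gamma_0$ is the value of $f'/f$ at the median of $F$.
- For Wilcoxon scores, $\gamma_1=\int f'f=0$ and $\gamma_2/\gamma_0=-\int (f')^2/\int f^2<0$ for every $f$ satisfying (B.3).
- For standard normal errors, $\gamma_2/\gamma_0$ equals $-1$, $-1/2$ and $0$ for median, Wilcoxon and van der Waerden scores, respectively.

Now let $\beta=\theta$ be fixed. If $E[w\mid d]=Ew$, as when $x$ and $v$ are normal, then $b^*(\beta)=K\beta$, because at $b=K\beta$ the variable $U$ is a function of $e+d$. In general the limit can be far from $K\beta$.

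**Theorem 2.3.** *Fix $\varphi$ and $f$ satisfying (A.1) and (F.1), a slope $\beta\ne0$, and positive definite matrices $Q,V$. Let the laws of $x$ and $v$ range over all laws with finite $r$th moments and covariance matrices $Q$ and $V$. Then the set of values of $b^*(\beta)$ is exactly*
$$\mathbb R^p\setminus\{c\beta:\ c\le0\text{ or }c\ge1\}. \tag{2.4}$$
*Each value is attained with $x$ and $v$ mixtures of two centered normal laws.*

Thus the R-estimator is inconsistent at every $\beta\ne0$. The usual correction $K^{-1}\hat\beta_n$ need not restore consistency, even when $Q$ and $V$ are known.

Our last result concerns the exponent in (A.1). The boundary case $\kappa=\alpha$ is left open.

**Proposition 2.1.** *Let $\alpha<\kappa<1/2$ and $\varphi(t)=(1-t)^{-\kappa}-t^{-\kappa}$. There is a model with $p=1$, a fixed slope and normal $e$, satisfying (V.1) and (X.2), in which $n^{1/2}(\hat\beta_n-c_n)$ is not tight for any constants $c_n$.*

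**Comparison of the hypotheses with [15].** We do not require skew-symmetric scores or a density for $v$. Theorem 2.1 needs no derivative of $f$, and for the standard scores it needs no third moments.

The error conditions of [15] imply our (F.1). Finite Fisher information $I$ gives $f^2\le I\sigma(F)$ by the Cauchy–Schwarz inequality. Condition (F.2) of [15] makes $\int f'(z-t)^2/f(z)\,dz$ bounded for small $|t|$, and this forces $f>0$. Indeed, near a finite endpoint $z_0$ of a component of $\{f>0\}$ we would have $f(z)\le I|z-z_0|/4$, and the integral would diverge after integration over $t$.

In [15] the total error is a sum of two independent variables with finite informations $I_1,I_2$ and location scores $\psi_1,\psi_2$. Its density has derivative $f'(z)=E[\psi_1\psi_2 1\{e\le z\}]$, so $(f')^2\le I_1I_2\,\sigma(F)$. The smoothness required in (B.2) is therefore automatic there.

Two of our requirements are absent from [15]: the growth bound on $\varphi$, and a limiting distribution for a nonrandom design. Proposition 2.1 shows that square integrability of $\varphi$ is insufficient at a fixed slope. Theorem 2.3 shows that the limit of $Q_n$ does not determine the limit of the estimator.

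## 3. Proof of Theorem 2.1

The proof has four steps:

1. We show that $\lambda_n$ is smooth and has a unique zero.
2. We write $S_n$ as an integral of statistics with step scores.
3. We bound the contribution of the extreme steps and linearize the others.
4. We deduce that $S_n$ is asymptotically linear and $\mathcal D_n$ asymptotically quadratic.

Translations of $x$ and $v$ change none of $\mathcal D_n,S_n,\lambda_n,H,\xi$. We therefore assume from now on that $\beta_0=0$ and $E_nx=Ex=Ev=0$. Constants $C$ do not depend on $n$, $t$ or $\eta$.

By (A.1) and Hölder's inequality, for small $\eta$ and any $\psi\in L^r(0,1)$,
$$\int_{\{\sigma<\eta\}}\big(\sigma^\alpha+|\psi|\sigma^{1/2}\big)\,d\varphi\le C(1+\|\psi\|_r)\,\eta^{\alpha-\kappa}. \tag{3.1}$$
Jensen's inequality gives $\|\mu\|_r\le\|w\|_r$. Hölder's inequality gives
$$\|(w-\mu(t))(t-1\{U\le t\})\|_2\le C\sigma(t)^\alpha+|\mu(t)|\sigma(t)^{1/2}.$$
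Hence $\xi\in L^2$. If $\xi^\eta$ denotes the integral defining $\xi$ restricted to $[\eta,1-\eta]$, then $\xi^\eta\to\xi$ in $L^2$ as $\eta\to0$.

At every continuity point $u$ of $\varphi$ we have $\varphi(u)=\int(t-1\{u\le t\})\,d\varphi(t)$, since both sides have the same increments and mean zero. Consequently
$$\lambda=-\int_0^1M(t)\,d\varphi(t),\qquad M(t)=E[w1\{U\le t\}]=E[wF(q_t-\delta)]=\int_0^t\mu(u)\,du, \tag{3.2}$$
and $|M(t)|\le\|w\|_2\,\sigma(t)^{1/2}$. The same statements hold under $E_n$.

### 3.1. The centering

**Lemma 3.1.**

*(a) The maps $\lambda,\lambda_n$ are continuously differentiable in $b$, with derivatives $-H,-H_n$. The matrices $H,H_n$ are positive definite.*

*(b) Let $(b_n,\beta_n)\to(b,\beta)$, and evaluate the quantities with subscript $n$ at $(b_n,\beta_n)$. Then $\lambda_n\to\lambda$ and $H_n\to H$. Moreover $q_{n,t}\to q_t$ and $\mu_n(t)\to\mu(t)$ uniformly on compact subsets of $(0,1)$.*

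*(c) The zeros $b^*(\beta)$ and $b_n^*(\beta)$ exist and are unique. If $\beta_n\to\beta$, then $b_n^*(\beta_n)\to b^*(\beta)$.*

*Proof.* (a) The density $f$ is bounded, continuous and positive. Implicit differentiation of $EF(q_t-\delta)=t$ gives $\nabla_bq_t=-\mu(t)$. Hence the derivative of $M(t)$ in $b$ is
$$H(t)=E\big[(w-\mu(t))(w-\mu(t))^\top f(q_t-\delta)\big].$$
This matrix is positive definite because $f>0$ and $\operatorname{Cov}w$ is positive definite. By (F.1), Hölder's inequality and the concavity of $\sigma^{1/2}$,
$$\|H(t)\|\le E[|w|^2f(q_t-\delta)]\le C\|w\|_r^2\big\{E\,\sigma(F(q_t-\delta))^{1/2}\big\}^{2\alpha}\le C\sigma(t)^\alpha. \tag{3.3}$$
This bound is uniform in $b,\beta$, holds under $E_n$ as well, and is $d\varphi$-integrable. We may therefore differentiate (3.2) under the integral.

(b) By Skorokhod's representation, the $E_n$-laws of $x$ can be realized by variables converging to $x$ almost surely. The $r$th moments converge, so these variables also converge in $L^r$, and so do the corresponding $w$ and $\delta$. Thus $G_n\to G$ uniformly, and $q_{n,t_n}\to q_t$ whenever $t_n\to t\in(0,1)$. As $f$ is bounded and continuous, $\mu_n(t_n)$, $M_n(t_n)$ and $H_n(t_n)$ converge to $\mu(t)$, $M(t)$ and $H(t)$. Dominated convergence with respect to $d\varphi$ completes this part.

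(c) Put $Y=e+x^\top\beta$, $\rho_t(z)=z(t-1\{z\le0\})$ and
$$L_t(b,q)=E[\rho_t(Y-w^\top b-q)-\rho_t(Y)].$$
This function is finite and convex. For $(b,q)\ne0$,
$$\ell^{-1}L_t(\ell b,\ell q)\to E\rho_t(-w^\top b-q)>0\qquad(\ell\to\infty),$$
so $L_t$ is coercive. The function $b\mapsto\min_qL_t(b,q)=L_t(b,q_t)$ is therefore convex and coercive, and its gradient is $M(t)$.

It follows that along any ray $b=\ell u$, $u\neq0$, the quantity $u^\top M(t)$ is nondecreasing in $\ell$ and eventually positive. By monotone convergence, $-u^\top\lambda(\ell u,\beta)>0$ for large $\ell$. By (a), $-\lambda$ is the gradient of a strictly convex function, and we have shown that this function tends to infinity along every ray. It has a unique minimizer, which is the unique zero of $\lambda$. The same proof applies to $\lambda_n$.

On any sphere centered at $b^*(\beta)$ we have $(b-b^*(\beta))^\top\lambda(b,\beta)<0$. By (b), $\lambda_n(\cdot,\beta_n)\to\lambda(\cdot,\beta)$ uniformly on that sphere, so the inequality eventually holds for $\lambda_n(\cdot,\beta_n)$ too. Monotonicity then places its zero inside the sphere. ∎

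### 3.2. Reduction to step scores

**Lemma 3.2.** *For each $t\in(0,1)$ there is a random integer $N=N_n(t)\in\{0,\dots,n\}$, independent of the data, such that*
$$a_n(k+1)-a_n(k)=\int_0^1P(N_n(t)=k)\,d\varphi(t),\qquad 1\le k<n,$$
$$|EN-nt|\le\min\{1,n\sigma(t)\},\qquad E(N-nt)^2\le n\sigma(t). \tag{3.4}$$

*Proof.* For the scores $E\varphi(U_{n:i})$, take $N$ binomial $(n,t)$, so that $P(N=k)=P(U_{n:k}<t<U_{n:k+1})$.

For the scores $\varphi(i/(n+1))$, take $N=\lfloor(n+1)t\rfloor$, with one exception. If $\varphi$ jumps at $t=j/(n+1)$, let $N$ equal $j-1$ or $j$, with probabilities proportional to $\varphi(t)-\varphi(t-)$ and $\varphi(t+)-\varphi(t)$. The identity follows. Since $t-1\le N-nt\le t$ and $0\le N\le n$, we have $|N-nt|\le\min\{1,n\sigma(t)\}$, which gives (3.4). ∎

Fix a nonrandom sequence $(b_n,\beta_n)\to(b,\beta)$, where $\beta_n$ is the true slope. Write $w_i=w_{ni}$ and $U_i=G_n(Y_{ni}-w_i^\top b_n)$. The pairs $(w_i,U_i)$ are independent, and their average law is the $E_n$-law of $(w,U)$. The $U_i$ are almost surely distinct and have ranks $R_i=R_i(b_n)$. Define the centered processes
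$$\mathbb W_n(u)=n^{-1/2}\sum_i\big(w_i1\{U_i\le u\}-M_n(u)\big),\qquad \mathbb U_n(u)=n^{-1/2}\sum_i\big(1\{U_i\le u\}-u\big).$$
Let $U_{(k)}$ be the order statistics of the $U_i$, with $U_{(0)}=0$, and put $T=U_{(N)}$.

Summation by parts gives
$$a_n(j)-\bar a_n=\sum_{k=1}^{n-1}\{a_n(k+1)-a_n(k)\}\Big(\frac kn-1\{j\le k\}\Big).$$
The last factor vanishes for $k=0$ and $k=n$. Lemma 3.2 and (3.2) therefore yield the exact identity
$$S_n(b_n)-n^{1/2}\lambda_n(b_n,\beta_n)=\int_0^1E[X_n(t)\mid\text{data}]\,d\varphi(t), \tag{3.5}$$
where
$$X_n(t)=\frac Nn\,\mathbb W_n(1)-\mathbb W_n(T)-n^{1/2}\{M_n(T)-M_n(t)\}. \tag{3.6}$$

We need two estimates. First, for $0\le s<s'\le1$,
$$E\sup_{s\le u\le s'}|\mathbb W_n(u)-\mathbb W_n(s)|^2\le C\,E_n\big[|w|^21\{s<U\le s'\}\big]. \tag{3.7}$$
To see this, symmetrize with independent signs, condition on the data, order the summands by $U_i$, and apply Doob's inequality. The same bound holds for $\mathbb U_n$ with $w$ replaced by 1.

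Second, $\#\{i:U_i\le u\}$ is a sum of independent Bernoulli variables with total mean $nu$. Chernoff's bounds give
$$P(|nU_{(k)}-k|>y)\le2\exp\{-y^2/(2k+2y)\}.$$
Hence $E(nU_{(k)}-k)^2\le Ck$ for $0\le k\le n$. Combining this with (3.4), which includes $EN\le2nt$, we obtain
$$ET\le Ct,\qquad nE(T-t)^2\le Ct. \tag{3.8}$$

### 3.3. Asymptotic representation of $S_n$

Regard $\xi^\eta$, computed at the limit $(b,\beta)$, as a function of $(x,v,e)$. Put
$$Z_n^\eta=n^{-1/2}\sum_i\big\{\xi^\eta(x_{ni},v_i,e_i)-E\xi^\eta(x_{ni},v_i,e_i)\big\}.$$
This sum depends on the sequence $(b_n,\beta_n)$ only through its limit.

**Lemma 3.3.** *For all small $\eta>0$,*
$$\limsup_nE\big|S_n(b_n)-n^{1/2}\lambda_n(b_n,\beta_n)-Z_n^\eta\big|\le C\eta^{\alpha-\kappa}.$$

*Proof. Extreme levels.* Let
$$\mu_n^\sharp(t)=\sup_{u\in[0,1],\,u\ne t}\frac{|M_n(u)-M_n(t)|}{|u-t|}.$$
Since $M_n'=\mu_n$, the Hardy–Littlewood maximal inequality gives $\|\mu_n^\sharp\|_r\le C\|\mu_n\|_r\le C$.

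Suppose $t\le1/2$. The first term of (3.6) has $L^1$-norm at most $Ct$. By (3.8), the third has $L^1$-norm at most $C\mu_n^\sharp(t)t^{1/2}$. For the second, (3.7) and Hölder's inequality give $\|\sup_{u\le s\wedge1}|\mathbb W_n(u)|\|_2\le Cs^\alpha$. Split according to $T\le t$ or $2^jt<T\le2^{j+1}t$. The Cauchy–Schwarz inequality yields
$$E|\mathbb W_n(T)|\le Ct^\alpha+C\sum_{j\ge0}(2^{j+1}t)^\alpha P(T>2^jt)^{1/2}\le Ct^\alpha,$$
because $P(T>2^jt)\le C2^{-j}$ and $\alpha<1/2$.

For $t>1/2$, replace $U_i,t,N,w_i$ by $1-U_i,\ 1-t,\ n-N,\ -w_i$. This preserves (3.4) and leaves unchanged
$$X_n(t)=n^{-1/2}\sum_iw_i\big(N/n-1\{R_i\le N\}\big)+n^{1/2}M_n(t).$$
Thus, for all $t$,
$$E|X_n(t)|\le C\big\{\sigma(t)^\alpha+\mu_n^\sharp(t)\sigma(t)^{1/2}\big\}.$$
By (3.1), the levels with $\sigma(t)<\eta$ contribute at most $C\eta^{\alpha-\kappa}$ to the $L^1$-norm of (3.5).

*Central levels.* For $t\in[\eta,1-\eta]$ put
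$$Z_n(t)=t\,\mathbb W_n(1)-\mathbb W_n(t)+\mu(t)\mathbb U_n(t).$$
This is the centered and normalized sum of the variables $(w_i-\mu(t))(t-1\{U_i\le t\})$. Since $\mathbb U_n(T)=n^{1/2}(N/n-T)$,
$$\begin{aligned}X_n(t)-Z_n(t)+\mu(t)\frac{N-nt}{n^{1/2}}={}&\Big(\frac Nn-t\Big)\mathbb W_n(1)-\{\mathbb W_n(T)-\mathbb W_n(t)\}+\mu(t)\{\mathbb U_n(T)-\mathbb U_n(t)\}\\&-n^{1/2}\int_t^T\{\mu_n(u)-\mu(t)\}\,du .\end{aligned}$$
Each term on the right tends to zero in probability. For the first, use (3.4). For the second and third, use (3.7), (3.8) and the uniform integrability of $|w|^2$ under the $E_n$. For the fourth, use (3.8), Lemma 3.1(b) and the continuity of $\mu$.

The $\mu_n$ are uniformly bounded on $[\eta/2,1-\eta/2]$ and the $M_n$ on $[0,1]$. Hence the $\mu_n^\sharp$ are uniformly bounded on $[\eta,1-\eta]$. By (3.7) and (3.8), the four terms are then bounded in $L^2$, uniformly in $n$ and in $t\in[\eta,1-\eta]$. So they tend to zero in $L^1$. Averaging over $N$ and using $|EN-nt|\le1$, we get
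$$E\big|E[X_n(t)\mid\text{data}]-Z_n(t)\big|\to0 .$$

Finally, replace the event $\{U_i\le t\}$ in $Z_n(t)$ by $\{e_i+x_{ni}^\top\beta-w_i^\top b\le q_t\}$, and recenter. The mean square of the change is at most
$$E_n\Big[|w-\mu(t)|^2\,\big|F(q_{n,t}-x^\top\beta_n+w^\top b_n)-F(q_t-x^\top\beta+w^\top b)\big|\Big],$$
which tends to zero by the coupling in Lemma 3.1(b). All these errors are uniformly bounded on $[\eta,1-\eta]$, where $d\varphi$ is finite. Integration in $t$ proves the lemma. ∎

**Corollary 3.1.** *With $\Gamma$ computed at $(b,\beta)$,*
$$S_n(b_n)-n^{1/2}\lambda_n(b_n,\beta_n)\xrightarrow{\mathcal D}\mathcal N_p(0,\Gamma).$$

*Proof.* For fixed $\eta$, $|\xi^\eta|$ is bounded by a multiple of $1+|w|$, so the summands of $Z_n^\eta$ satisfy Lindeberg's condition. Under (X.2), the covariance matrix of $Z_n^\eta$ is $\operatorname{Cov}\xi^\eta$.

Under (X.1), it is $n^{-1}\sum_i\operatorname{Cov}\xi^\eta(x_{ni},v,e)$. The map $y\mapsto\operatorname{Cov}\xi^\eta(y,v,e)$ is $O(1+|y|^2)$, and it is continuous because $e$ has a density. The average therefore tends to $E\operatorname{Cov}(\xi^\eta\mid x)$.

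In both cases $Z_n^\eta$ is asymptotically normal, with a covariance matrix that tends to $\Gamma$ as $\eta\to0$. Lemma 3.3 finishes the proof. ∎

### 3.4. Linearity of $S_n$ and quadraticity of the dispersion

Now take $b_n=b_n^*(\beta_n)$. By Lemma 3.1(c) and Corollary 3.1, $S_n(b_n)\xrightarrow{\mathcal D}\mathcal N_p(0,\Gamma)$.

Let $h_n$ be any bounded sequence. Lemma 3.1 gives
$$n^{1/2}\lambda_n(b_n+n^{-1/2}h_n,\beta_n)=-Hh_n+o(1).$$
Apply Lemma 3.3 to $b_n$ and to $b_n+n^{-1/2}h_n$. The same $Z_n^\eta$ occurs in both statements, so subtracting and letting $\eta\to0$ shows that, for every $c<\infty$,
$$\sup_{|h|\le c}E\big|S_n(b_n+n^{-1/2}h)-S_n(b_n)+Hh\big|\to0 .$$
Consequently, for each $h$,
$$\mathcal D_n(b_n+n^{-1/2}h)-\mathcal D_n(b_n)=-\int_0^1h^\top S_n(b_n+sn^{-1/2}h)\,ds=\tfrac12h^\top Hh-h^\top S_n(b_n)+o_p(1).$$

We use the Basic Corollary of Hjort and Pollard [12]. It states that if convex random functions equal $\frac12h^\top Hh-h^\top Z_n+o_p(1)$ for each $h$, with $H$ positive definite and $Z_n=O_p(1)$, then their minimizers equal $H^{-1}Z_n+o_p(1)$. Hence
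$$n^{1/2}(\hat\beta_n-b_n)=H^{-1}S_n(b_n)+o_p(1),$$
and (2.2) follows. ∎

## 4. Proofs of the remaining results

### 4.1. Proof of Theorem 2.2 and Corollary 2.1

At $b=\beta=0$, the variable $U=F(e)$ is independent of $w$. Thus
$$b^*(0)=0,\qquad H=\gamma_0(Q+V),\qquad \xi=w\varphi(F(e)).$$
For both designs, $H^{-1}\Gamma H^{-1}=A^2(Q+V)^{-1}$. The corollary therefore follows from Theorems 2.1 and 2.2.

To prove Theorem 2.2, integrate $H_n$ along the segment from $K_n\beta_n$ to $b_n^*(\beta_n)$. Lemma 3.1 gives
$$b_n^*(\beta_n)-K_n\beta_n=\{\gamma_0(Q+V)+o(1)\}^{-1}\lambda_n(K_n\beta_n,\beta_n). \tag{4.1}$$
At $b=K_n\beta_n$ we have $\delta=\tau_nd_n$, where $d_n=x^\top\theta-w^\top K_n\theta$ satisfies $E_nd_n=0$ and $E_n[wd_n]=0$.

Let $q_t(\tau)$ be the $t$-quantile of $e+\tau d_n$ under $E_n$. We claim that, for large $n$,
$$E_n\,\sigma\big(F(q_t(\tau)-sd_n)\big)\le C\sigma(t),\qquad 0\le s\le\tau . \tag{4.2}$$
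Write $q=q_t(\tau)$. Then
$$F(q-sd_n)\le F(q)+F(q-\tau d_n),\qquad t=E_nF(q-\tau d_n)\ge F(q)P_n(d_n\le0).$$
The limit $d$ is centered and nondegenerate, so $\liminf P_n(d_n\le0)>0$. Hence $E_nF(q-sd_n)\le Ct$. The same argument for $1-F$ completes the proof of (4.2).

Taylor's formula in (3.2), with $\tau=\tau_n$, gives
$$\begin{aligned}\lambda_n(K_n\beta_n,\beta_n)={}&-\sum_{j<k}\frac{(-\tau)^j}{j!}\int_0^1E_n[wd_n^j]\,F^{(j)}(q_t(\tau))\,d\varphi(t)\\&-\frac{(-\tau)^k}{(k-1)!}\int_0^1\!\!\int_0^1(1-s)^{k-1}E_n\big[wd_n^kf^{(k-1)}(q_t(\tau)-s\tau d_n)\big]\,ds\,d\varphi(t).\end{aligned} \tag{4.3}$$
By the coupling in Lemma 3.1(b), the expectation in the second line tends to $E[wd^k]f^{(k-1)}(F^{-1}(t))$. For $k=1$ it is bounded by $C\sigma(t)^\alpha$, by (4.2) and the argument for (3.3). For $k=2,3$, Hölder's inequality and (4.2) bound it by
$$C\sigma(t)^{\min\{1/2,\ 1-(k+1)/r\}}.$$
These bounds are $d\varphi$-integrable. The second line of (4.3) therefore equals
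$$\frac{(-1)^{k+1}}{k!}\,\tau^k\gamma_{k-1}E[wd^k]+o(\tau^k).$$

In the first line, the terms with $j=0,1$ vanish. In view of (4.1), this proves cases 1 and 2. It also proves case 3 when the third moments vanish, since then $E_n[wd_n^2]=0$.

It remains to show that $\int f'(q_t(\tau))\,d\varphi(t)=o(\tau)$ when $\gamma_1=0$. Implicit differentiation gives
$$\partial_sq_t(s)=m_s(t):=E_n[d_n\mid e+sd_n=q_t(s)].$$
Hence
$$\frac1\tau\int_0^1f'(q_t(\tau))\,d\varphi(t)=\int_0^1\!\!\int_0^1f''(q_t(s\tau))\,m_{s\tau}(t)\,d\varphi(t)\,ds .$$
By (B.3) and (4.2), $|f''(q_t(s\tau))|\le C\sigma(t)^{1/2}$. Jensen's inequality gives $\|m_{s\tau}\|_r\le C$. By (3.1), the levels with $\sigma(t)<\eta$ contribute at most $C\eta^{\alpha-\kappa}$. On the remaining levels, $m_{s\tau}(t)\to Ed=0$ uniformly in $s$ and $t$. Letting $n\to\infty$ and then $\eta\to0$ completes the proof. ∎

### 4.2. Proof of Theorem 2.3

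The set (2.4) consists of those $b$ for which the segment from $b$ to $\beta-b$ avoids the origin. Equivalently, there is a vector $\zeta$ with
$$\zeta^\top b>0,\qquad \zeta^\top(\beta-b)>0. \tag{4.4}$$

Suppose $\delta=\delta_1+\delta_2$, where $\delta_1,\delta_2,e$ are independent and $\delta_1\in L^2$ is centered and nondegenerate. Since $F$ is strictly increasing,
$$E[\delta_1\varphi(U)]=-\int_0^1E[\delta_1F(q_t-\delta_1-\delta_2)]\,d\varphi(t)>0. \tag{4.5}$$

*Necessity.* Let $b=b^*(\beta)$ and $\zeta=E[x\varphi(U)]=-E[v\varphi(U)]$. We have $\delta=x^\top(\beta-b)-v^\top b$. By (4.5), $\zeta^\top b>0$ if $b\ne0$, and $\zeta^\top(\beta-b)>0$ if $b\ne\beta$. In particular $\zeta\ne0$. If $b=0$ or $b=\beta$, then $U$ is independent of $v$ or of $x$, respectively, which gives $\zeta=0$. Both cases are thus excluded, and (4.4) holds.

*Sufficiency.* Let $b,\zeta$ satisfy (4.4). Whenever $\zeta^\top u>0$, the matrix
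$$\frac{\zeta\zeta^\top}{\zeta^\top u}+I_p-\frac{uu^\top}{|u|^2}$$
is positive definite and maps $u$ to $\zeta$. So there are positive definite $Q',V'$ with $Q'(\beta-b)=V'b$. After multiplying both by a small constant, we may assume that $Q-Q'$ and $V-V'$ are positive definite. For $y\in\mathbb R^p$ put
$$V_y=V'-\frac{yb^\top+by^\top}{|b|^2}+\frac{(y^\top b)\,bb^\top}{|b|^4},$$
so that $V_yb=V'b-y$. Choose $\varepsilon>0$ such that $V_y$ and $V-V_y$ are positive definite for $|y|\le\varepsilon$. For $0<s\le1$ let
$$x\sim(1-s)\,\mathcal N(0,Q')+s\,\mathcal N\Big(0,Q'+\frac{Q-Q'}s\Big),\qquad v\sim(1-s)\,\mathcal N(0,V_y)+s\,\mathcal N\Big(0,V_y+\frac{V-V_y}s\Big).$$
These laws have covariance matrices exactly $Q$ and $V$. For $s=0$ keep only the first components. Let $\Lambda(s,y)$ be the resulting value of $\lambda(b,\beta)$.

The function $\Lambda$ is continuous on $[0,1]\times\{|y|\le\varepsilon\}$. Indeed, the law of $(x,v)$ is weakly continuous in $(s,y)$. Hence $G$ is continuous in the supremum norm, and the law of $(w,U)$ is weakly continuous. The function $\varphi$ is continuous almost everywhere. Finally, $w\varphi(U)$ is uniformly integrable, because $w$ is bounded in $L^2$ and $\varphi(U)$ has a fixed law with finite variance.

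At $s=0$ the pair $(w,\delta)$ is normal, with $\operatorname{Cov}(w,\delta)=Q'(\beta-b)-V_yb=y$. Therefore
$$\Lambda(0,y)=y\,\frac{E[\delta\varphi(U)]}{E\delta^2},$$
and the scalar factor is positive by (4.5). For some small $s>0$, we still have $y^\top\Lambda(s,y)>0$ on $|y|=\varepsilon$. Brouwer's theorem gives a point $y$ in the ball with $\Lambda(s,y)=0$. For the corresponding laws, $b^*(\beta)=b$. ∎

### 4.3. Proof of Proposition 2.1

Choose $\nu>r$ with $\kappa+1/\nu>1/2$. Let $x$ and $v$ both have Student's distribution with $\nu$ degrees of freedom. Let $e$ be standard normal and $\beta=2$. The residuals at $b=1$ are $e_i+x_i-v_i$.

The map $(x_i,v_i)\mapsto(-v_i,-x_i)$ preserves the law and the residual, and reverses $w_i$. So, given all $(e_i,x_i-v_i,|w_i|)$, the signs of the $w_i$ are independent and symmetric. Let
$$J=\{i:\ |a_n(R_i(1))|>\log n\}.$$
The size of $J$ is nonrandom and is $o(n)$, since $\sum_ia_n(i)^2=O(n)$. Reversing $w_i$ for all $i\in J$ defines a measure-preserving involution $\iota$. As $\bar a_n=0$, we may write $S_n(1)=S'+S''$, where $S'=n^{-1/2}\sum_{i\in J}w_ia_n(R_i(1))$ and $E(S'')^2\le C\log^2n$.

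Fix an integer $m$ and $0<\varepsilon<\min\{1/(4\nu),\ \kappa+1/\nu-1/2\}$. With probability tending to one:

- the $m$ largest residuals exceed $n^{1/\nu-\varepsilon}$;
- all $|e_i|$ and all $\min(|x_i|,|v_i|)$ are at most $n^{3/(4\nu)}$.

The $m$ corresponding observations then have $|w_i|\ge n^{1/\nu-\varepsilon}-3n^{3/(4\nu)}$, and their scores are at least $c_mn^\kappa$ for some $c_m>0$. For large $n$, each of them contributes to $S'$ a term of modulus greater than $\log^2n$.

Erdős's inequality [6] states that a sum with independent symmetric signs, $m$ of whose coefficients exceed $L$ in modulus, lies in $[-L,L]$ with probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}$. Since $m$ is arbitrary, $P(|S'|\le\log^2n)\to0$. Thus, with probability tending to one, $S_n(1)$ is nonzero and $\iota$ reverses its sign.

For fixed $h$, the statistic $S_n(1+n^{-1/2}h)$ is obtained from $S_n(1)$ by replacing $e_i$ with $e_i-n^{-1/2}hw_i$. Its law is therefore the law of $S_n(1)$ under the density
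$$L_n=\exp\Big(-hn^{-1/2}\sum_iw_ie_i-\frac{h^2}{2n}\sum_iw_i^2\Big).$$
The $L_n$ have mean one and converge in law to a variable with mean one, so they are uniformly integrable. Since $|J|=o(n)$,
$$E(\log L_n\circ\iota-\log L_n)^2=\frac{4h^2}n\,E\sum_{i\in J}w_i^2e_i^2\to0 .$$
Hence $E|L_n\circ\iota-L_n|\to0$. It follows that each of the two signs of $S_n(1+n^{-1/2}h)$ has limiting probability $1/2$.

By convexity, $S_n(b)>0$ implies $\hat\beta_n\ge b$, and $S_n(b)<0$ implies $\hat\beta_n\le b$. So for every $h>0$, each of the events $n^{1/2}(\hat\beta_n-1)\ge h$ and $n^{1/2}(\hat\beta_n-1)\le-h$ has limiting probability $1/2$. No centering can make the sequence tight. ∎

## 5. Numerical illustration

The simulations in [15] use the fixed slope $\beta=2$, so the relevant limit is $b^*(2)$. Their Table 2 concerns Wilcoxon scores, logistic errors and a random regressor uniform on $(-3,9)$. In most rows it shows a small gap between the simulated bias and the local value $(K-1)\beta$, and the gap persists as $n$ grows.

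For Wilcoxon scores and standard logistic errors, $\gamma_2/\gamma_0=-1/5$. With $p=1$ and excess kurtoses $k_x,k_v$, the coefficient in Theorem 2.2 becomes
$$B_3=\frac{\theta^3}{30}(Q+V)K^2(1-K)^2\Delta,\qquad \Delta=Kk_v-(1-K)k_x .$$
The table compares $\Delta$ with the published figures for $n=1000$. No new simulation was run.

| Law of $v$ | Local bias | Simulated bias in [15] | Difference | $\Delta$ |
|---|---|---|---|---|
| uniform on $(-5,0)$ | −0.296 | −0.309 | −0.013 | −0.845 |
| uniform on $(0,9)$ | −0.720 | −0.732 | −0.012 | −0.336 |
| uniform on $(-3,9)$ | −1.000 | −1.000 | 0.000 | 0 |
| normal, s.d. 1 | −0.154 | −0.153 | 0.001 | 0.092 |
| normal, s.d. 2 | −0.500 | −0.492 | 0.008 | 0.300 |
| normal, s.d. 3 | −0.857 | −0.838 | 0.019 | 0.514 |

In every row the difference has the sign of $\Delta$. Since $\beta=2$ is not small, this agreement is only an illustration. In the third row $x$ and $v$ have the same symmetric law, so $E[w\mid d]=Ew$ and the local value is the exact limiting bias at every slope.
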